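\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Spaces with a $\Q$-diagonal: a short proof]{Spaces with a $\Q$-diagonal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng proved that if the complement of the diagonal in $X^2$ has a compact cover directed by the compact subsets of $\Q$, then $X$ is metrizable when it is compact and cosmic when it is Tychonoff. We give a short, self-contained proof, which works for every separable metric space in place of $\Q$. It rests on an extension of Chaber's theorem on countably compact spaces with a $G_\delta$-diagonal, and makes no use of tightness, Cantor cubes or small cardinals.
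\end{abstract}

\subjclass[2020]{Primary 54E35; Secondary 54D20, 54D30, 54B10}

\keywords{$\Q$-diagonal, $M$-diagonal, metrizability, countably compact spaces, cosmic spaces}

\maketitle

\section{Introduction}

Write $\K(M)$ for the family of compact subsets of a space $M$. A family of sets $\{K_p:p\in\K(M)\}$ is \emph{$\K(M)$-directed} when $p\subseteq q$ implies $K_p\subseteq K_q$. Let $\Delta$ be the diagonal of a space $X$. If $X^2\setminus\Delta$ is the union of a $\K(M)$-directed family of compact sets, then $X$ is said to have an \emph{$M$-diagonal}. If the sets are only required to be closed in $X^2$, we speak of a \emph{closed $M$-diagonal}. For the discrete space $M=\omega$, a closed $M$-diagonal is the same thing as a $G_\delta$-diagonal. Such a diagonal makes a compact space metrizable (\v{S}neider \cite{S45}) and a countably compact space compact (Chaber \cite{C76}). Throughout, spaces are Tychonoff.

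Cascales, Orihuela and Tkachuk \cite{COT11} showed that, for separable metric $M$, a compact space of countable tightness with an $M$-diagonal is metrizable. They asked whether the assumption on tightness can be dropped. For the space $\Po$ of irrationals this was done under CH by Dow and Guerrero S\'anchez \cite{DG15} and in ZFC by Dow and Hart \cite{DH16}. Guerrero S\'anchez and Tkachuk \cite{ST16} went on to show that every space with a $\Po$-diagonal is \emph{cosmic}, that is, has a countable network. Feng \cite{F19} settled the case of the rationals: \emph{compact spaces with a $\Q$-diagonal are metrizable, and all spaces with a $\Q$-diagonal are cosmic}. The extension to arbitrary separable metric $M$ is due to Guerrero S\'anchez \cite{G20}. We reprove Feng's results in this generality (Theorems~\ref{main} and~\ref{cosmic}).

Feng's proof splits according to the tightness of $X$. The countable case is quoted from \cite{COT11}. In the uncountable case, a theorem of \cite{ST16} supplies a compact subspace that maps onto $2^{\omega_1}$, and this is ruled out by a category theorem for directed compact covers of $2^{\omega_1}$. As in \cite{DH16}, the category theorem is proved separately under $\mathfrak d=\aleph_1$, $\mathfrak b>\aleph_1$ and $\mathfrak d>\mathfrak b=\aleph_1$. It uses a construction of Todor\v{c}evi\'c \cite{T89} and a Tukey bound for $\K(\Q)$ due to Gartside and Mamatelashvili \cite{GM21}.

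None of these ingredients is needed here. We show directly that Chaber's theorem holds for closed $M$-diagonals (Theorem~\ref{chaber}). The members $K_p$ of a directed cover have well-known enlargements $C_p$, which need not be closed but do contain the cluster points of their own sequences. The idea is to take a filter that is maximal among \emph{all sets with this weaker closure property}. Maximality then puts a section of some $C_p$ into the filter, and this replaces the category theorem.

Several parts of the argument are borrowed. The sets $C_p$ and the content of Lemma~\ref{cluster} go back to \cite[Proposition~2.6]{COT11}; see also \cite[Section~3]{DF21}. Maximal filters of closed sets are a standard tool for proving that a countably compact space is compact. The recursion that ends the proof of Theorem~\ref{chaber} follows \cite[Theorem~5.1]{F19}, with members of the filter in place of BIG sets, and its final cluster point argument is that of \cite{DH16}. The route from compactness of the $C_p$ to a countable network is essentially the one in \cite{ST16,F19}. We have not had access to the text of \cite{G20}, whose compact case is quoted in \cite{DF21}, so our comparison of methods does not cover that paper.

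\section{Some preliminaries}

From now on $M$ is a nonempty separable metric space. Let $P$ be the set of nonempty compact subsets of $M$, with the Hausdorff metric $d$. Discarding $K_\emptyset$ does not change the union of a $\K(M)$-directed family, so we index such families by $P$ and simply call them \emph{directed}. The metric space $P$ is separable, hence Lindel\"of. We need two more standard facts about it.

\begin{itemize}
\item[(P1)] If $q_n\to p$ in $P$, then the sets $r_m=p\cup\bigcup_{n\geq m}q_n$ belong to $P$, and $r_m\to p$.
\item[(P2)] For every sequence $(p_\alpha)_{\alpha<\omega_1}$ in $P$ there are $\alpha_0<\alpha_1<\cdots$ such that $(p_{\alpha_n})_{n\in\omega}$ converges.
\end{itemize}

For (P1), an open set containing $p$ contains all but finitely many $q_n$, so $r_m$ is compact; also $d(r_m,p)\leq\sup_{n\geq m}d(q_n,p)$. For (P2), the Lindel\"of property gives a point of $P$ each of whose neighborhoods contains $p_\alpha$ for uncountably many $\alpha$.

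A \emph{cluster point} of a sequence $(z_n)$ is a point each of whose neighborhoods contains $z_n$ for infinitely many $n$. A space is countably compact exactly when every sequence in it has a cluster point. For $A\subseteq X^2$ and $x\in X$, put $A[x]=\{y:(x,y)\in A\}$.

\section{$\omega$-closed sets and directed families}\label{hulls}

\begin{definition}
A subset $A$ of a space $Z$ is \emph{$\omega$-closed} if it contains every cluster point in $Z$ of every sequence of points of $A$.
\end{definition}

Closed sets are $\omega$-closed, and so is any intersection of $\omega$-closed sets.

In this section, $\{K_p:p\in P\}$ is a directed family of closed subsets of a space $Z$. Its \emph{enlargement} is the family of sets
\[
C_p=\bigcap_{\varepsilon>0}\ \bigcup\{K_q:d(q,p)<\varepsilon\},\qquad p\in P.
\]
Thus $K_p\subseteq C_p\subseteq\bigcup_{q\in P}K_q$.

\begin{lemma}\label{cluster}
Suppose that $p_n\to p$ and $z_n\in C_{p_n}$ for all $n$. Then the sequence $(z_n)$ lies in a single $K_r$, and all its cluster points belong to $C_p$. In particular, each $C_p$ is $\omega$-closed.
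\end{lemma}

\begin{proof}
Choose $q_n$ with $d(q_n,p_n)<2^{-n}$ and $z_n\in K_{q_n}$. Then $q_n\to p$; let $r_m$ be as in (P1). We have $z_n\in K_{r_m}$ whenever $n\geq m$. So the whole sequence lies in $K_{r_0}$, and any cluster point $z$ lies in each of the closed sets $K_{r_m}$. Since $r_m\to p$, this gives $z\in C_p$. For the last assertion take $p_n=p$.
\end{proof}

\begin{lemma}\label{meet}
Suppose that each $K_p$ is countably compact. Let $\F$ be a family of $\omega$-closed subsets of $Z$ that is closed under countable intersections. If every member of $\F$ meets $\bigcup_{p\in P}K_p$, then some $C_p$ meets every member of $\F$.
\end{lemma}

\begin{proof}
For $F\in\F$, the set $F^*=\{p\in P:C_p\cap F\neq\emptyset\}$ is nonempty. It is also closed. Indeed, let $p_n\to p$ and $z_n\in C_{p_n}\cap F$. By Lemma~\ref{cluster}, $(z_n)$ lies in some $K_r$, so it has a cluster point, and this point belongs to $C_p$. It belongs to $F$ as well, because $F$ is $\omega$-closed.

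For $F_0,F_1,\ldots\in\F$ we have $\bigcap_nF_n^*\supseteq(\bigcap_nF_n)^*\neq\emptyset$. Since $P$ is Lindel\"of, some $p$ belongs to $F^*$ for every $F\in\F$.
\end{proof}

\section{Countably compact spaces with a closed $M$-diagonal}

The following extension of Chaber's theorem is the main step.

\begin{theorem}\label{chaber}
Every countably compact space with a closed $M$-diagonal is compact.
\end{theorem}

\begin{proof}
Let $X$ be countably compact, let $\{K_p:p\in P\}$ be a directed family of closed subsets of $X^2$ with union $X^2\setminus\Delta$, and let $\{C_p:p\in P\}$ be its enlargement. Suppose that $X$ is not compact. Then some family of closed subsets of $X$ has the finite intersection property and empty intersection. By Zorn's lemma, extend it to a family $\F$ that is maximal among the families of $\omega$-closed subsets of $X$ with the finite intersection property. By maximality, $\F$ is closed under finite intersections, and
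\begin{equation}\label{max}
\text{an $\omega$-closed set that meets every member of $\F$ is in $\F$.}
\end{equation}

\textbf{Claim 1.} $\F$ is closed under countable intersections.

Let $F_0,F_1,\ldots\in\F$. Given $F\in\F$, pick $z_n\in F\cap F_0\cap\dots\cap F_n$. The sequence $(z_n)$ has a cluster point. This point lies in $F$ and in every $F_n$, since each of these $\omega$-closed sets contains a tail of the sequence. So $\bigcap_nF_n$ meets every $F\in\F$, and \eqref{max} applies.

\medskip

\textbf{Claim 2.} For each $x\in X$ there is $p(x)\in P$ with $C_{p(x)}[x]\in\F$.

The sections $K_p[x]$ form a directed family of closed, hence countably compact, subsets of $X$. Its union is $X\setminus\{x\}$, and its enlargement consists of the sections $C_p[x]$. Some member of $\F$ omits $x$, so every member of $\F$ meets $X\setminus\{x\}$. By Claim~1 and Lemma~\ref{meet}, some $C_p[x]$ meets every member of $\F$. This set is $\omega$-closed by Lemma~\ref{cluster}, and \eqref{max} applies again.

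\medskip

The two claims allow us to choose recursively points $x_\alpha\in X$ with
\[
x_\alpha\in\bigcap_{\beta<\alpha}C_{p(x_\beta)}[x_\beta]\qquad(\alpha<\omega_1).
\]
By (P2), there are $\alpha_0<\alpha_1<\cdots$ such that $p_n=p(x_{\alpha_n})$ converges to some $p\in P$. Put $y_n=x_{\alpha_n}$, and let $y$ be a cluster point of $(y_n)$. The $\omega$-closed set $C_{p_n}[y_n]$ contains $y_m$ for all $m>n$, so it contains $y$. Thus $(y_n,y)\in C_{p_n}$ for every $n$. The sequence of pairs $(y_n,y)$ clusters at $(y,y)$, so Lemma~\ref{cluster} gives $(y,y)\in C_p$. This is impossible, as $C_p\subseteq X^2\setminus\Delta$.
\end{proof}

\section{Spaces with an $M$-diagonal}

We now apply Theorem~\ref{chaber} to the sets $C_p$ themselves. Recall that $M$ is any nonempty separable metric space; Feng's theorems are the case $M=\Q$.

\begin{theorem}\label{main}
If $X$ has an $M$-diagonal, then there is a continuous injection of $X$ into $\R^\omega$. In particular, every compact space with an $M$-diagonal is metrizable.
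\end{theorem}

\begin{proof}
Let $\{K_p:p\in P\}$ be a directed family of compact sets with union $X^2\setminus\Delta$, and let $\{C_p:p\in P\}$ be its enlargement. The closed sets
\[
\bigl\{\bigl((x,y),(x',y')\bigr)\in X^2\times X^2:(x,x')\in K_p\text{ or }(y,y')\in K_p\bigr\}
\]
show that $X^2$ has a closed $M$-diagonal. Taking traces, so does every subspace of $X^2$. By Lemma~\ref{cluster}, each sequence in $C_p$ lies in a compact set $K_r$ and has a cluster point in $C_p$. So $C_p$ is countably compact, and therefore compact by Theorem~\ref{chaber}.

For continuous $f:X\to\R^\omega$, let $E_f=\{(x,y):f(x)=f(y)\}$. These sets are closed in $X^2$. Their family is closed under countable intersections, because countably many maps into $\R^\omega$ combine into one. Since $X$ is Tychonoff, the intersection of all the $E_f$ is $\Delta$. By compactness, each $C_p$ therefore misses some $E_f$. It follows from Lemma~\ref{meet} that some $E_f$ misses $X^2\setminus\Delta$, which says that $f$ is injective. If $X$ is compact, then $f$ is an embedding.
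\end{proof}

\begin{theorem}\label{cosmic}
Every Tychonoff space with an $M$-diagonal is cosmic.
\end{theorem}

\begin{proof}
Let $\{K_p:p\in P\}$ witness that the nonempty space $X$ has an $M$-diagonal. Take $f$ from Theorem~\ref{main}, fix $a\in X$, and consider the separable metrizable space
\[
S=\{(p,f(x)):p\in P,\ x\in K_p[a]\}\subseteq P\times\R^\omega.
\]
The formula $g(p,f(x))=x$ defines a map of $S$ onto $X\setminus\{a\}$. Suppose that $(p_n,f(x_n))\to(p,f(x))$ in $S$. By (P1), all the $x_n$ lie in a single compact set $K_r[a]$. Every cluster point $y$ of $(x_n)$ satisfies $f(y)=f(x)$ and so equals $x$. Hence $x_n\to x$, and $g$ is continuous. The images under $g$ of the members of a countable base of $S$, together with $\{a\}$, form a countable network for $X$.
\end{proof}

\begin{corollary}
A space $X$ is compact and metrizable in each of the following cases:
\begin{itemize}
\item[1)] $X$ is countably compact and has a closed $M$-diagonal;
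\item[2)] $X$ is pseudocompact and has an $M$-diagonal.
\end{itemize}
\end{corollary}

\begin{proof}
In case 1), $X$ is compact by Theorem~\ref{chaber}, so its closed $M$-diagonal is an $M$-diagonal. In case 2), $X$ is Lindel\"of by Theorem~\ref{cosmic}, and a pseudocompact Lindel\"of space is compact. In both cases Theorem~\ref{main} applies.
\end{proof}

A familiar directed cover of $\omega_1$ (compare \cite{GM21} and \cite[Section~2]{DF21}) shows why we work with $\omega$-closed sets rather than closed ones.

\begin{example}
There is a $\K(\Q)$-directed family of compact subsets of $\omega_1+1$ for which no $C_p$ is closed.
\end{example}

\begin{proof}
Let $K_p=[0,h(p)]$, where $h(p)<\omega_1$ is the Cantor--Bendixson height of the countable compact set $p$. The height is monotone under inclusion, so this family is directed. Every nonempty open subset of $\Q$ contains compact sets of arbitrarily large countable height. Adding such sets to $p$ shows that $h$ is unbounded on every neighborhood of $p$ in $P$. Hence $C_p=[0,\omega_1)$ for all $p\in P$.
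\end{proof}

\begin{thebibliography}{99}

\bibitem{COT11} B. Cascales, J. Orihuela and V. V. Tkachuk, \emph{Domination by second countable spaces and Lindel\"of $\Sigma$-property}, Topology Appl. 158 (2011), 204--214.

\bibitem{C76} J. Chaber, \emph{Conditions which imply compactness in countably compact spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 24 (1976), 993--998.

\bibitem{DF21} A. Dow and Z. Feng, \emph{Compact spaces with a $P$-base}, Indag. Math. (N.S.) 32 (2021), 777--791.

\bibitem{DG15} A. Dow and D. Guerrero S\'anchez, \emph{Domination conditions under which a compact space is metrisable}, Bull. Aust. Math. Soc. 91 (2015), 502--507.

\bibitem{DH16} A. Dow and K. P. Hart, \emph{Compact spaces with a $\Po$-diagonal}, Indag. Math. (N.S.) 27 (2016), 721--726.

\bibitem{F19} Z. Feng, \emph{Spaces with a $\Q$-diagonal}, Fund. Math. 245 (2019), 305--320. Numbering as in arXiv:1709.06879.

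\bibitem{GM21} P. Gartside and A. Mamatelashvili, \emph{Tukey order, calibres and the rationals}, Ann. Pure Appl. Logic 172 (2021), 102873.

\bibitem{G20} D. Guerrero S\'anchez, \emph{Spaces with an $M$-diagonal}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 114 (2020).

\bibitem{ST16} D. Guerrero S\'anchez and V. V. Tkachuk, \emph{Domination by a Polish space of the complement of the diagonal of $X$ implies that $X$ is cosmic}, Topology Appl. 212 (2016), 81--89.

\bibitem{S45} V. E. \v{S}neider, \emph{Continuous images of Souslin and Borel sets: metrization theorems}, Dokl. Akad. Nauk SSSR 50 (1945), 77--79.

\bibitem{T89} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., Providence, RI, 1989.

\end{thebibliography}

\end{document}
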